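\documentclass[reqno]{amsart}
\usepackage{amssymb}

\begin{document}
\centerline{\LARGE \bf On Neighborly Families of Convex Polytopes}

\thanks{{\em 2020 Mathematics Subject Classification}: primary 52C17; secondary 52B11, 05B40}

\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\parbox{11.5cm}{\noindent{\bf Abstract.} The largest number of $n$-dimensional convex polytopes with at most $k$ facets that can pairwise touch along facets is shown to be exactly $2^k-2^n$, for all $n\ge 3$ and $k\ge n+4$. In particular, Perles' upper bound $2^k$ is sharp up to an additive constant already in three dimensions.}}

\vspace{1cm}
\section{Introduction}

\bigskip
No five countries on a plane map can pairwise share a stretch of border. In 1905, Tietze \cite{tiet05} showed that nothing of this kind holds in space, even for convex regions: any number of convex polyhedra can be placed so that every two have a common piece of face. In 1947, answering a question of Crum, Besicovitch \cite{besi47} found this phenomenon again. As the number of polyhedra grows, however, they must become more complicated. This leads to two equivalent questions: {\it how many facets are needed to make $N$ convex polytopes touch pairwise}, and {\it how many convex polytopes with at most $k$ facets can touch pairwise}?

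Throughout, a {\it polyhedron} in $\mathbb{E}^n$ is an intersection of finitely many closed half-spaces with nonempty interior, and a {\it polytope} is a bounded polyhedron. A family of polyhedra is {\it neighborly} if every two of its members have an $(n-1)$-dimensional intersection. For $k\ge n+1$, let $f(n,k)$ denote the largest size of a neighborly family of polytopes in $\mathbb{E}^n$, each with at most $k$ facets. In the plane $f(2,k)=4$ for all $k$, so we assume that $n\ge 3$.

Most of the earlier work concerns simplices, that is, the case $k=n+1$. In 1956, Bagemihl \cite{bage56} proved $8\le f(3,4)\le 17$. Baston \cite{bast65} lowered the upper bound to $9$ in 1965, and Zaks \cite{zaks91} finally obtained
$$f(3,4)=8$$
in 1991. In 1981, Zaks \cite{zaks81} proved
$$f(n,n+1)\ge 2^n,$$
and equality was conjectured for a long time (see \cite{aign04}). In 2026, Grytczuk, Kisielewicz and Przes\l awski \cite{gryt26} refuted that conjecture by showing that $f(4,5)\ge 18$.

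Bounds for general polytopes were studied by Zaks \cite{zaks79} in 1979 and by Simon \cite{simo89} in 1989. In 1984, Perles \cite{perl84} proved that
$$f(n,k)\le 2^k.\eqno(1)$$
For simplices, Kisielewicz and Przes\l awski \cite{kisi19} improved (1) to $2^{n+1}-2$, and Kisielewicz \cite{kisi23} proved that $2^{n+1}-f(n,n+1)$ tends to infinity; see also \cite{gryt26}. The bound (1) does not involve the dimension, and one might expect it to be very wasteful when $k$ is much larger than $n$. We know of no earlier construction whose size grows exponentially with $k$ in a fixed dimension, and of no exact value of $f(n,k)$ with $n\ge 3$ other than $f(3,4)$.

Our results are the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let $n\ge 3$ and $k\ge n+1$. Then $\mathbb{E}^n$ can be tiled by a neighborly family of $2^k$ polyhedra with $k$ facets each, at least $2^k-2^n$ of which are bounded.}

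\medskip\noindent
{\bf Theorem 2.} {\it If $n\ge 3$ and $k\ge n+4$, then}
$$f(n,k)=2^k-2^n.$$

\medskip
For example, $f(3,7)=120$. The three values $k=n+1$, $n+2$, $n+3$ are not determined here. For them we obtain
$$2^k-2^n\le f(n,k)\le {{15}\over {16}}\cdot 2^k.\eqno(2)$$
By \cite{gryt26}, the formula in Theorem 2 cannot hold for all $k\ge n+1$.

Perles' bound says that a certain packing has density at most one. Our improvement of it loosely resembles the argument by which Xue and Zong \cite{xue15} improved the trivial bound for lattice coverings by simplices. They examine the bodies that meet one boundary, use the rigid shape of the overlaps there, distinguish between many and few neighbors, and convert the overlaps into a gap in the density. Here the boundary is the wall between two halves of a discrete cube. Lemma 2 controls the overlaps on the wall and gives the dichotomy, and an induction on the dimension makes the gap exact.

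\vspace{0.5cm}
\section{Neighborly Tilings}

\bigskip
Zaks' family of $2^n$ simplices \cite{zaks81} is obtained by repeated doubling. Two families are placed on opposite sides of a hyperplane so that their facets cross, and each doubling uses one more dimension. We keep the crossing facets, but carry out all the doublings in the same space. All cutting hyperplanes will be nearly horizontal, and the crossings of different doublings will take place near different points of a horizontal sphere.

\medskip\noindent
{\bf Theorem 1.} {\it Let $n\ge 3$ and $k\ge n+1$. Then $\mathbb{E}^n$ can be tiled by a neighborly family of $2^k$ polyhedra with $k$ facets each, at least $2^k-2^n$ of which are bounded.}

\medskip\noindent
{\bf Proof.} Write the points of $\mathbb{E}^n$ as $({\bf x},t)$, with ${\bf x}\in \mathbb{E}^{n-1}$ and $t\in \mathbb{R}$. Since $n-1\ge 2$, we can choose distinct unit vectors ${\bf u}_1,\ldots ,{\bf u}_k$ in $\mathbb{E}^{n-1}$, the first $n$ of which are the vertices of a regular simplex centered at the origin. We can also choose unit vectors ${\bf v}_i$ orthogonal to ${\bf u}_i$. Put
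$$\ell_i^{\pm}({\bf x})=1-\langle {\bf u}_i\pm \gamma {\bf v}_i, {\bf x}\rangle ,$$
and fix $\gamma >0$ so small that the following hold.

\smallskip
(a) $\ell_i^{\pm }({\bf u}_i)=0$, and $\ell_i^{\pm }({\bf u}_j)>0$ whenever $j\not= i$.

(b) The linear parts of $\ell_i^+$ and $\ell_i^-$ are linearly independent.

(c) For all signs $\sigma_1,\ldots ,\sigma_n$, the origin is an interior point of the convex hull of the vectors ${\bf u}_i+\sigma_i\gamma {\bf v}_i$, $1\le i\le n$.

\smallskip
Let $\epsilon >0$ be small. We shall impose only finitely many conditions on it. For $\sigma \in \{-1,1\}^k$ define
$$g_{\sigma ,j}({\bf x})=\sum_{i=1}^j\sigma_i\epsilon^i\ell_i^{\sigma_i}({\bf x}),\qquad 0\le j\le k,$$
$$h_{\sigma ,j}({\bf x},t)=\sigma_j\bigl(t-g_{\sigma ,j-1}({\bf x})\bigr),\qquad 1\le j\le k,$$
and
$$P_\sigma =\left\{ ({\bf x},t):\ h_{\sigma ,j}({\bf x},t)\ge 0\ \mbox{ for }\ j=1,\ldots ,k\right\}.$$
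The function $g_{\sigma ,j-1}$ depends only on $\sigma_1,\ldots ,\sigma_{j-1}$. Hence, for any given point, the signs can be chosen one after another so that the point lies in $P_\sigma $. Moreover, if $\sigma $ and $\tau $ first differ at the index $j$, then $P_\sigma $ and $P_\tau $ lie on opposite sides of the hyperplane $t=g_{\sigma ,j-1}({\bf x})$. So the sets $P_\sigma $ cover $\mathbb{E}^n$ and have disjoint interiors.

Next we show that they touch pairwise. Let $\sigma $ and $\tau $ first differ at $j$, say $\sigma_j=1$ and $\tau_j=-1$, and write $g=g_{\sigma ,j-1}=g_{\tau ,j-1}$. Consider the two linear equations
$$\epsilon^{-j}\bigl(g_{\sigma ,k}({\bf x})-g({\bf x})\bigr)=0,\qquad -\epsilon^{-j}\bigl(g_{\tau ,k}({\bf x})-g({\bf x})\bigr)=0.$$
As $\epsilon \to 0$, their left-hand sides tend to $\ell_j^+({\bf x})$ and $\ell_j^-({\bf x})$. By (a) and (b), the limiting system has rank two and is solved by ${\bf u}_j$. Therefore, for small $\epsilon $, the equations have a solution ${\bf x}_\epsilon $ which tends to ${\bf u}_j$. Put ${\bf p}=({\bf x}_\epsilon ,g({\bf x}_\epsilon ))$. Then $h_{\sigma ,j}({\bf p})=h_{\tau ,j}({\bf p})=0$. For $i\not= j$, condition (a) gives
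$$h_{\sigma ,i}({\bf p})=\sigma_i\bigl(g_{\sigma ,k}({\bf x}_\epsilon )-g_{\sigma ,i-1}({\bf x}_\epsilon )\bigr)=\epsilon^i\bigl(\ell_i^{\sigma_i}({\bf u}_j)+o(1)\bigr)>0,$$
and in the same way $h_{\tau ,i}({\bf p})>0$. Thus, near ${\bf p}$, the sets $P_\sigma $ and $P_\tau $ coincide with the two half-spaces bounded by $t=g({\bf x})$. Both have interior points, and their intersection is $(n-1)$-dimensional. Since $j$ is arbitrary, this also shows that $P_\sigma $ has exactly $k$ facets.

Finally, suppose that $\sigma_{m+1}=-\sigma_m$ for some $m$ with $n\le m\le k-1$. We claim that $P_\sigma $ is bounded. Write $h_i$ for $h_{\sigma ,i}$. By the definitions,
$$\epsilon^i\ell_i^{\sigma_i}=h_i-\sigma_i\sigma_{i+1}h_{i+1},\qquad 1\le i\le k-1.\eqno(3)$$
By (c), the origin is a convex combination of the vectors ${\bf u}_i+\sigma_i\gamma {\bf v}_i$, $1\le i\le m$, with positive coefficients $\lambda_i$ that do not depend on $\epsilon $. So $\sum_{i=1}^m\lambda_i\ell_i^{\sigma_i}=1$, and substituting (3) yields
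$${{\lambda_1}\over {\epsilon }}\, h_1+\sum_{i=2}^m{{\lambda_i-\epsilon \sigma_{i-1}\sigma_i\lambda_{i-1}}\over {\epsilon^i}}\, h_i+{{\lambda_m}\over {\epsilon^m}}\, h_{m+1}=1.$$
For small $\epsilon $ all the coefficients are positive, so $h_1,\ldots ,h_{m+1}$ are bounded on $P_\sigma $. By (3) and (c) it follows that ${\bf x}$ is bounded on $P_\sigma $, and so is $t=\sigma_1h_1$.

Hence $P_\sigma $ is bounded unless $\sigma_n=\sigma_{n+1}=\cdots =\sigma_k$, which happens for exactly $2^n$ sequences $\sigma $. \hfill{$\square$}

\medskip\noindent
{\bf Remark 1.} For $k=n+1$ this recovers Zaks' bound $f(n,n+1)\ge 2^n$. Perles' proof of (1) does not use boundedness. So, if unbounded polyhedra are admitted, Theorem 1 shows that the maximum is exactly $2^k$.

\vspace{0.5cm}
\section{Neighborly Families of Polytopes}

\bigskip
Let $E$ be a finite set, whose elements we call {\it positions}. A {\it word} is a map $w:E\to \{-1,0,1\}$. It {\it uses} the position $e$ if $w(e)\not= 0$, and its {\it length} $|w|$ is the number of positions it uses. Two words {\it clash} at $e$ if one has the value $1$ there and the other has the value $-1$. A set $\mathcal{C}$ of words is a {\it code} if every two of its words clash at exactly one position.

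The {\it box} of $w$ consists of the points of the cube $\{-1,1\}^E$ that do not clash with $w$. The boxes of a code are pairwise disjoint. Hence the {\it density}
$$\delta (\mathcal{C})=\sum_{w\in \mathcal{C}}2^{-|w|}$$
is the fraction of the cube that they cover, and $\delta (\mathcal{C})\le 1$.

Given $Y\subseteq E$ and $\eta \in \{-1,1\}^Y$, discard the words that clash with $\eta $, and delete the positions of $Y$ from the others. Two surviving words cannot clash in $Y$, so the result $\mathcal{C}_\eta $ is again a code. We call it a {\it restriction} of $\mathcal{C}$. The mean of $\delta (\mathcal{C}_\eta )$ over all $\eta $ is $\delta (\mathcal{C})$.

For $n\ge 0$, call a code {\it $n$-bounded} if there are a real vector space $V$ of dimension $n+1$, a nonzero vector ${\bf z}\in V$ and vectors ${\bf a}_e\in V$, $e\in E$, with the following property: for every word $w$ of the code, ${\bf z}$ is an interior point of the convex cone generated by the vectors $w(e){\bf a}_e$. This property is preserved by small perturbations of the ${\bf a}_e$. It holds for $w$ whenever the vectors $w(e){\bf a}_e$ span $V$ and ${\bf z}$ is a combination of them with positive coefficients.

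\medskip
The proof of Theorem 2 rests on three lemmas. The first is the coding of Baston \cite{bast65} and Perles \cite{perl84}, with the boundedness of the polytopes recorded.

\medskip\noindent
{\bf Lemma 1.} {\it A neighborly family of $N$ polytopes in $\mathbb{E}^n$, each with at most $k$ facets, gives an $n$-bounded code of $N$ words, each of length at most $k$.}

\medskip\noindent
{\bf Proof.} Let $E$ be the set of hyperplanes spanned by facets of the members. Let $V$ be the space of affine functions on $\mathbb{E}^n$, let ${\bf z}$ be the constant function $1$, and let ${\bf a}_e$ be a signed distance function of the hyperplane $e$. For a member $P$, put $w_P(e)=0$ if $e$ contains no facet of $P$. Otherwise let $w_P(e)$ be the sign of ${\bf a}_e$ in the interior of $P$.

Two members $P$ and $Q$ have disjoint interiors, so some hyperplane separates them. It contains the $(n-1)$-dimensional set $P\cap Q$, and hence a facet of each. So $w_P$ and $w_Q$ clash there. Every position at which they clash contains $P\cap Q$, so there is only one.

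Dividing $P$ into pyramids over its facets gives the identity
$$\sum_{e:\, w_P(e)\not= 0}{\rm vol}_{n-1}(P\cap e)\, w_P(e)\, {\bf a}_e=n\, {\rm vol}(P)\, {\bf z}.$$
The facet normals of $P$ span $\mathbb{E}^n$, so by this identity the functions $w_P(e){\bf a}_e$ span $V$. Thus the code is $n$-bounded. \hfill{$\square$}

\medskip
Now fix a code $\mathcal{C}$ and a position $s$. Let $\mathcal{C}^+$, $\mathcal{C}^-$ and $\mathcal{C}^0$ consist of the words with $w(s)=1$, $-1$ and $0$, respectively, with the position $s$ deleted. Think of $\{-1,1\}^{E\setminus \{s\}}$ as the wall between two halves of the cube. The boxes of $\mathcal{C}^+$ and $\mathcal{C}^-$ are the traces on this wall from its two sides, and the boxes of $\mathcal{C}^0$ pass through it. Put
$$\alpha^{\pm }=1-\delta (\mathcal{C}^{\pm }),\qquad \alpha (s)={{\alpha^++\alpha^-}\over 2}.$$
The words that use $s$ contribute $1-\alpha (s)$ to $\delta (\mathcal{C})$, so
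$$1-\delta (\mathcal{C})=\alpha (s)-\delta (\mathcal{C}^0).\eqno(4)$$
The two restrictions of $\mathcal{C}$ at $s$ are the disjoint unions $\mathcal{C}^{\pm }\cup \mathcal{C}^0$. They leave the fractions $\alpha^{\pm }-\delta (\mathcal{C}^0)$ of the wall uncovered.

The next lemma shows that the traces from the two sides are nearly independent. Its opening observation appears in Lemma 1 of Kisielewicz \cite{kisi23}, whose inflations are particular restrictions.

\medskip\noindent
{\bf Lemma 2.} {\it Let $Y$ be the set of positions in $E\setminus \{s\}$ used by no word of $\mathcal{C}^+$. There is a set $\Omega \subseteq \{-1,1\}^Y$ of relative size at most $2\alpha^-$ such that $(\mathcal{C}^0)_\eta $ is empty for every $\eta \notin \Omega $. Moreover,}
$$1-\delta (\mathcal{C})\ge \alpha (s)-2\alpha (s)^2.\eqno(5)$$

\medskip\noindent
{\bf Proof.} A word of $\mathcal{C}^+$ and a word of $\mathcal{C}^-$ cannot clash, since they come from words that already clash at $s$. Consequently, at a position used by $\mathcal{C}^+$, all nonzero values of words of $\mathcal{C}^-$ are equal. Deleting all these positions from $\mathcal{C}^-$ therefore leaves a code.

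Let $\mathcal{D}$ consist of the words of $\mathcal{C}^-$ that use only positions in $Y$. Every other word of $\mathcal{C}^-$ is shortened by the deletion, so
$$\delta (\mathcal{D})+2\bigl(\delta (\mathcal{C}^-)-\delta (\mathcal{D})\bigr)\le 1.$$
That is, $\delta (\mathcal{D})\ge 1-2\alpha^-$. Let $\Omega $ be the set of points of $\{-1,1\}^Y$ that lie in no box of $\mathcal{D}$. Its relative size is at most $2\alpha^-$. If $\eta \notin \Omega $, then $\eta $ lies in the box of some $v\in \mathcal{D}$. Every word of $\mathcal{C}^0$ clashes with $v$, and hence with $\eta $. This proves the first assertion.

A point of the wall that lies in a box of $\mathcal{C}^0$ therefore has its $Y$-part in $\Omega $. It also lies in no box of $\mathcal{C}^+$. The first condition involves only the coordinates in $Y$, and the second only the others. Hence
$$\delta (\mathcal{C}^0)\le 2\alpha^-\alpha^+\le 2\alpha (s)^2,$$
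and (5) follows from (4). \hfill{$\square$}

\medskip
If a code of density one has more than one word, then some position is used by all its words; see Sloan, Sz\"or\'enyi and Tur\'an \cite{sloa08}. The third lemma is a stable form of this fact.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\mathcal{C}$ be a code with $\delta (\mathcal{C})\ge 15/16$ and with no word of length zero. Then $\alpha (s)<1/12$ for some position $s$.}

\medskip\noindent
{\bf Proof.} We use induction on the number of positions. The hypotheses imply that there is at least one. For $1/12\le \alpha \le 5/12$ we have $\alpha -2\alpha^2\ge 5/72>1/16$. So, by (5), every position satisfies either $\alpha (s)<1/12$ or $\alpha (s)>5/12$. Suppose that the second alternative holds at every position.

Fix any $s$, and assume by symmetry that $\alpha^+\le \alpha^-$. Then the restriction $\mathcal{C}'=\mathcal{C}^+\cup \mathcal{C}^0$ has density at least $\delta (\mathcal{C})\ge 15/16$. Also $\alpha^+\ge \delta (\mathcal{C}^0)$, so (4) gives
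$$\alpha^+\ge \alpha (s)-\bigl(1-\delta (\mathcal{C})\bigr)>{5\over {12}}-{1\over {16}}={{17}\over {48}}.$$
Thus $\delta (\mathcal{C}^+)<31/48$. In particular $\mathcal{C}^+$ has no word of length zero, and neither has $\mathcal{C}'$.

By induction there is a position $e$ such that the words of $\mathcal{C}'$ that use $e$ contribute more than $11/12$ to $\delta (\mathcal{C}')$. When we return to $\mathcal{C}$, the contributions of the words of $\mathcal{C}^+$ are halved and those of the words of $\mathcal{C}^0$ are unchanged. Hence, in $\mathcal{C}$,
$$1-\alpha (e)>{{11}\over {12}}-{1\over 2}\cdot {{31}\over {48}}={{57}\over {96}}>{7\over {12}}.$$
This contradicts $\alpha (e)>5/12$. \hfill{$\square$}

\medskip\noindent
{\bf Proof of Theorem 2.} The lower bound follows from Theorem 1. A code of $N$ words of length at most $k$ has density at least $N2^{-k}$. So, by Lemma 1, it suffices to prove the following statement.

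\smallskip
{\it If $n\ge 0$, $k\ge n+4$, and $\mathcal{C}$ is an $n$-bounded code whose words have length at most $k$, then}
$$\delta (\mathcal{C})\le 1-2^{n-k}.\eqno(6)$$

\smallskip
We use induction on $n$. For $n=0$ we may take $V=\mathbb{R}$ and ${\bf z}=1$. Every word has a position with $w(e){\bf a}_e>0$. Hence a point $\omega $ of the cube with $\omega (e){\bf a}_e\le 0$ for all $e$ lies in no box. So $\delta (\mathcal{C})<1$, and (6) follows because $\delta (\mathcal{C})$ is a multiple of $2^{-k}$.

Now let $n\ge 1$. There are two possibilities.

\medskip\noindent
{\bf Case 1.} $\delta (\mathcal{C})\le 15/16$.

Then (6) holds, because $k\ge n+4$.

\medskip\noindent
{\bf Case 2.} $\delta (\mathcal{C})>15/16$.

An $n$-bounded code has no word of length zero. By Lemma 3 there is a position $s$ with $\alpha (s)<1/12$, and so $\alpha^{\pm }<1/6$.

After a small perturbation, we may assume that any $n+1$ of the vectors ${\bf z}$ and ${\bf a}_e$, $e\in E$, are linearly independent. Pass to the $n$-dimensional quotient space $V'=V/\mathbb{R}{\bf a}_s$, keeping the same names for the images of the vectors. There ${\bf z}$ is nonzero, and any $n$ of the vectors ${\bf a}_e$ with $e\not= s$ are linearly independent. The quotient map is open and sends ${\bf a}_s$ to zero. Hence $\mathcal{C}^+$ is $(n-1)$-bounded in $V'$, and its words have length at most $k-1$. We shall enlarge it to compensate for the loss of $\mathcal{C}^0$.

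Take $Y$ and $\Omega $ from Lemma 2. The relative size of $\Omega $ is less than $1/3$, and this has two consequences. First, every word of $\mathcal{C}^0$ uses at least two positions of $Y$, for otherwise it would survive the restriction to at least half of the points $\eta \in \{-1,1\}^Y$. Second, the mean of $\delta ((\mathcal{C}^0)_\eta )$ over all $\eta $ is $\delta (\mathcal{C}^0)$, and only the points of $\Omega $ contribute to it. So for some $\eta $ the code $\mathcal{H}=(\mathcal{C}^0)_\eta $ satisfies
$$\delta (\mathcal{H})\ge 3\, \delta (\mathcal{C}^0).$$
The words of $\mathcal{H}$ have length at most $k-2$. Since $\mathcal{C}^+$ uses no position of $Y$, the disjoint union $\mathcal{C}^+\cup \mathcal{H}$ is a restriction of $\mathcal{C}$, and hence a code.

If a word of $\mathcal{H}$ has length less than $k-2$, introduce a new position and replace the word by its two extensions with the values $1$ and $-1$ there. All other words get the value $0$ at the new position. The union remains a code, and its density is unchanged. Give the new position a vector in $V'$ such that any $n$ of the vectors ${\bf a}_e$ are still linearly independent. Repeat this until all words of $\mathcal{H}$ have length $k-2$. Since $k-2\ge n$, the vectors $w(e){\bf a}_e$ now span $V'$ for each $w\in \mathcal{H}$.

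Next, give each $w\in \mathcal{H}$ one more new position, used by $w$ alone, with the value $1$ and with the vector
$${\bf z}-\sum_e w(e){\bf a}_e.$$
Then ${\bf z}$ is the sum of the generators belonging to the extended word, and they span $V'$. So ${\bf z}$ is an interior point of their cone. This step creates no clashes, and it halves the density of $\mathcal{H}$.

We have obtained an $(n-1)$-bounded code whose words have length at most $k-1$, and whose density is at least $\delta (\mathcal{C}^+)+{3\over 2}\delta (\mathcal{C}^0)$. The induction hypothesis for $n-1$ and $k-1$ gives
$$\delta (\mathcal{C}^+)+\delta (\mathcal{C}^0)\le 1-2^{n-k}.$$
By symmetry, the same inequality holds with $\mathcal{C}^-$ in place of $\mathcal{C}^+$. The mean of the two left-hand sides is $\delta (\mathcal{C})$.

Thus (6) holds in both cases, and the proof is complete. \hfill{$\square$}

\medskip\noindent
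{\bf Remark 2.} If $k\le n+3$, we may apply (6) with $n+4$ in place of $k$. This gives $\delta (\mathcal{C})\le 15/16$, which proves the upper bound in (2). Together with Theorem 2, it answers the first question of the introduction for all $N>15\cdot 2^{n-1}$: the least $k$ for which $N$ polytopes with at most $k$ facets can form a neighborly family in $\mathbb{E}^n$ is
$$\left\lceil \log_2 (N+2^n)\right\rceil .$$
For instance, a million polytopes can touch pairwise in $\mathbb{E}^3$ with twenty facets each, but not with at most nineteen.

\medskip\noindent
{\bf Remark 3.} The code
$$\{(1,-1,0),\ (0,1,-1),\ (-1,0,1),\ (1,1,1)\}$$
has density $7/8$, and $\alpha (s)=3/8$ at every position. So Lemma 3 fails at density $7/8$, and a different argument would be needed for $k=n+2$. We do not know whether simplices are the only exception to the formula $f(n,k)=2^k-2^n$.

\end{document}
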